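# A Gap in the Symmetric Genus Spectrum of Finite Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetric genus of a finite group is the least genus of a closed orientable surface on which it acts faithfully, possibly reversing orientation. Conder and Tucker conjectured that every non-negative integer arises in this way. We prove that no finite group has symmetric genus 2462. We also prove that the integers which do arise have density 1.

## 1. Introduction

In [T], Tucker defines the *symmetric genus* $\sigma(G)$ of a finite group $G$ to be the least genus of a closed orientable surface on which $G$ acts faithfully. Elements that reverse orientation are allowed. Forbidding them gives the strong symmetric genus, which takes every non-negative value by a theorem of May and Zimmerman [MZ].

For $\sigma$ the question has remained open. The best result is due to Conder and Tucker [CT]: a missing value $g$ must be congruent to 8 or 14 modulo 18, and the factorization of $g-1$ must contain a prime power congruent to 5 modulo 6. They conjectured that no value is missing. Our main result is the following.

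**Theorem 1.1.** *No finite group has symmetric genus $2462$. On the other hand, an even number $g$ is a symmetric genus whenever $g-1$ has at least four distinct prime factors, so the values of $\sigma$ have density $1$.*

We do not claim that 2462 is the least gap, and we do not know whether there are infinitely many.

The choice of genus follows Accola's method [A], in the form used by Corry for graphs [C, Proposition 8.4]. One takes $g-1=p(g_1-1)$, where no prime factor of $(p-1)/2$ can act usefully in genus $g_1$. A normal subgroup of order $p$ acting freely is then centralized or inverted by every element. We use this twice, since
$$2461=23\cdot107,\qquad 23=2\cdot11+1,\qquad 107=2\cdot53+1.$$
For the other primes we use almost Sylow-cyclic groups, as Conder, Širáň and Tucker did for regular maps [CST]. The new difficulty is that many groups do act in genus 2462, and each must be given an action of smaller genus. The arithmetic involved is elementary and was done by hand.

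Section 2 explains how to modify an action, Section 3 determines the group structure, and Section 4 collects the arithmetic. Section 5 studies actions with three branch points. Section 6 excludes groups without a normal 2-complement, and Sections 7–9 exclude the rest. Section 10 proves the density statement.

## 2. Comparing Group Actions

Let $G$ act on a surface of genus $g$, with orientation character $\omega$. The quotient orbifold has cones of periods $a_i$ and corners of periods $k_j$. The Riemann–Hurwitz formula says that $2g-2=|G|\mu$, where the *area* is
$$\mu=-\chi_0+\sum(1-1/a_i)+\tfrac12\sum(1-1/k_j)$$
and $\chi_0$ is the Euler characteristic of the underlying surface. An action is *minimal* if its area is least possible. We write $(a,b,\dots)$ for a sphere, $\{a,b\}$ for a projective plane, and $[a,\dots;k,\dots]$ for a disc with the given cones and corners.

A *sign character* is a homomorphism to $\pm1$. If $G=\langle x,y\rangle$, the standard presentations of orbifold groups give actions with these quotients:

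- **(a)** $(|x|,|y|,|xy|)$.
- **(b)** $\{|xy|,|x^{-1}y|\}$, if some sign character is $-1$ on $x$ and $y$.
- **(c)** $[\,|y|;|[x,y]|\,]$, if $x^2=1$ and some sign character is $-1$ on $x$ and $1$ on $y$.
- **(d)** A Möbius band with one corner $|[x,y^2]|$, if $x^2=1$ and some sign character is $-1$ on $x$ and $y$.

We also need one construction with three generators.

- **(e)** If $G=\langle x,y,c\rangle$, where $c$ is an involution commuting with $xy$, and some sign character takes the values $1,1,-1$ on $x,y,c$, then there is an action $[\,|x|,|y|;\,]$.

In particular, a 2-generator group has an action of area less than $1$. The area can be made less than $1/2$ if one generator is an involution, or if three involutions generate the group.

**Lemma 2.1.** *$G$ is toroidal, meaning $\sigma(G)\le1$, in the following cases.*

1. *$G$ has a cyclic subgroup of index at most $2$, or has two generators of which one inverts the other.*
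2. *$G=C\rtimes T$, where $C$ is cyclic of odd order and $T$ acts on each Sylow subgroup of $C$ by one of two sign characters. Here either $T\le C_2^3$, or $T$ is a dihedral 2-group and one of the two characters has cyclic kernel.*

*Proof.* In (1), $G$ is a quotient of the Euclidean group $cm$ or $pg$. In (2), choose two jointly faithful maps $T\to O(2)$ with the given determinants. Then $G$ embeds in $O(2)\times O(2)$. ∎

Now let $G=F\rtimes A$, with $F$ cyclic of odd order prime to $|A|$. The group $A$ acts on each Sylow subgroup $F_r$ by a character $\chi_r$. Suppose that $A$ acts on a surface $\Sigma$. A point *admits* $\chi$ if $\chi=\omega$ on its stabilizer. We say that $\chi_r$ *occurs* if there is an equivariant surjection $H_1(\Sigma)\to F_r$.

Let $\Sigma/\ker\omega$ have genus $h$, and let $\chi$ be nontrivial at $s$ of its branch points. By the Lefschetz formula, $\chi$ occurs exactly when $2h-2+s>0$, or when $h\ge1$ and $\chi\in\{1,\omega\}$. For $h=0$ this means $s\ge3$, and hence $s\ge4$ for a sign character.

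**Lemma 2.2.** *For each $r$ choose an orbit admitting $\chi_r$, or two such orbits if $\chi_r=\omega$. If $\chi_r$ occurs, we may choose none. Then the action lifts to $G$, and the chosen periods are multiplied by $|F_r|$.*

*Conversely, in any lift, the points over which $F_r$ has fixed points admit $\chi_r$. If $\chi_r=\omega$, they do not form a single orbit. If $F_r$ acts freely, then $\chi_r$ occurs.*

*Proof.* By Schur–Zassenhaus, lifts branched over an invariant set $P$ correspond to equivariant surjections $H_1(\Sigma\setminus P)\to F_r$. A loop around a point can map to a generator only if that point admits $\chi_r$. Prescribed values on these loops extend to a homomorphism exactly when their sum is zero, and averaging makes the extension equivariant. The sum transforms by $\omega$, so it vanishes automatically unless $\chi_r=\omega$. In that case two orbits are necessary and sufficient. ∎

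We say that $r$ *sits at* the chosen orbits. Let $t$ be the product of the $|F_r|$ with $\chi_r=\omega$, and suppose that each of these primes sits at two orbits. Deleting them from the periods gives the *reduced periods*.

**Lemma 2.3.** *In a minimal action we may assume that all of $t$ sits at two orbits with the largest reduced stabilizers. Moreover, suppose that a corner of reduced period $ev$ carries a factor $v$ of $|F|$, whose characters are also admitted by a corner of reduced period $d>e$. Then $v=1$.*

*Proof.* Let $\lambda_1\le\lambda_2\le\cdots$ be the reciprocals of the reduced stabilizer orders. Distributing $t$ costs $\sum\lambda_ix_i$, where $x_i=1-1/o_i$ and each prime of $t$ divides two of the $o_i$. We have $\sum x_i\ge2(1-1/t)$ and $\sum_{i\ge2}x_i\ge1-1/t$. So the least cost is $(\lambda_1+\lambda_2)(1-1/t)$.

Moving $v$ replaces $1/ev,1/d$ by $1/e,1/dv$. This increases both their sum and their maximum, so it lowers the area. ∎

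## 3. Prime Factors of the Group Order

Until Section 10 we assume that $\sigma(G)=2462$, and we fix a minimal action on a surface $S$. Let $H=\ker\omega$, let $T$ be a Sylow 2-subgroup of $G$, and put $T^+=T\cap H$. Let $h$ and $\mu_H$ be the genus and area of $S/H$, so that
$$4922=2\cdot23\cdot107=|G|\mu=|H|\mu_H.$$
By the *points* of $H$ we mean the branch points of $S/H$. If $G\ne H$, each cone of $S/G$ gives two points and each corner gives one.

The Euler characteristic is a signed sum of orbit sizes. Hence a Sylow $r$-subgroup fixes a point when $r\nmid4922$, while $T$ and $T^+$ have orbits of size at most 2.

A group of order $107^2$ would have area $46/107$, which is smaller than any positive area available to it. A group of order $23^2$ would have area $214/23$ and, by reduction modulo 23, at least 16 branch points, which is impossible. Thus all odd Sylow subgroups are cyclic. Each fixes a point, unless it has order 23 or 107 and acts freely. In that case we call the prime *free*.

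Let $n$ be the exponent of $T^+$, and call a point *full* if $n$ divides its period. Use Riemann–Hurwitz modulo 4, together with the fact that the monodromies sum to zero in any abelian quotient. This gives two possibilities.

- If $T^+\ne1$ is cyclic, the number of full points is positive and even.
- If $T^+$ is not cyclic, then $|T^+|=2n$ and the number of full points is odd. The three nontrivial classes of $T^+/\Phi(T^+)$ appear with equal parity among the monodromies of $T^+$, so an odd number of these classes consist of elements of order $n$. Hence $T^+$ is dihedral (possibly $C_2^2$), semidihedral or quaternion.

Let $O$ be the largest normal subgroup of odd order. The theorems of Zassenhaus [Z], Suzuki [S] and Wong [W] describe groups whose odd Sylow subgroups are cyclic and whose Sylow 2-subgroup has a cyclic subgroup of index at most 2. They show that either $G=O\rtimes T$, or $H$ has a characteristic subgroup $K$ of one of two kinds:

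- $K$ is $C_2^2$ or $Q_8$, and $H/(O\times K)$ is $C_3$ or $S_3$, acting faithfully on $K/\Phi(K)$. Here we put $q=3$.
- $K$ is $PSL(2,q)$ or $SL(2,q)$ for a prime $q\ge5$, and $O\times K$ has index at most 2 in $H$.

In these two cases $G$ permutes the Sylow $q$-subgroups of $G/O$ as $PSL(2,q)$ or $PGL(2,q)$. Let $\mathrm{sgn}$ be the resulting sign character. It is nontrivial on $H$ exactly when $T^+\not\le K$, and it is then nontrivial at every full point.

Let $B$ be a Hall subgroup for the primes dividing $|G/O|$, and let $O_1$ be its normal complement. The Fitting subgroup of $O_1$ is cyclic and self-centralizing in $O_1$, so it contains $F=O_1\cap G'$. By transfer, $F$ is a Hall subgroup. Therefore
$$G=F\rtimes(C_m\times B),$$
with $F$ cyclic and every $\chi_r\ne1$. Write $\psi_r$ and $\tau_r$ for the restrictions of $\chi_r$ to $C_m$ and $T$.

Apply Lemma 2.2 to $C_m$ and then to $F$. Minimality gives the following rules for primes that are not free.

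- A prime of $F$ sits, to its full power, at one orbit, or at two if $\chi_r=\omega$. Its character does not occur.
- A prime of $m$ sits at one cone if $G\ne H$, and at two cones if $G=H$.

When $B=T$ and $T^+$ is not cyclic, the *type* of a point is its monodromy in $T^+/\Phi(T^+)$. Each nontrivial type appears an odd number of times.

Suppose that $B=T$ needs three generators. Then each type appears at an odd number of corners, so there are reflections $X,Y,Z$ generating $T$. We label them so that $|YZ|=n$ and
$$(|XY|,|XZ|)=(2,2),\ (2,4)\ \text{or}\ (4,4),$$
according as $T^+$ is dihedral, semidihedral or quaternion. A *class* means a coset of $\Phi(T)$. For $n\ge4$ the class of $XYZ$ contains no involution.

If $|XY|=|XZ|$, then $X$ commutes with $YZ$, so (e) applies to $T$ with $(x,y,c)=(Y,Z,X)$. Unless $T^+=Q_8$, each of $Y,Z$ commutes with an element in the class of $X$, namely $X$ or $X(YZ)^{n/4}$. So for $\{U,W\}=\{Y,Z\}$, construction (e) also applies with $x=U$, $c=W$ and $y$ in the class of $UX$.

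**Lemma 3.1.** *We have $\mu<1$. Moreover $\mu<1/2$ if $F$ is inverted by an involution which belongs to a generating pair of $B$, or which can serve as $x$ in* (e).

*Proof.* Generating pairs of $B$ lift to $G$. An action (e) of $B$ lifts by Lemma 2.2, with $C_m$ placed at $y$. In both cases an involution inverting $F$ remains an involution.

It remains to generate $B$ when $B\ne T$. Let $c$ be any 2-element with nontrivial image in $PGL(2,q)$, such that $\mathrm{sgn}(c)=-1$ if $\mathrm{sgn}\neq1$. Choose $x\in B$ generating the cyclic group $(B\cap\ker\mathrm{sgn})/K$ and acting as an element of order $q$ whose fixed point is moved by $c$. Then $\langle c,x\rangle$ covers both $B/K$ and $PSL(2,q)$, so it equals $B$. ∎

The next proposition is our version of Accola's argument.

**Proposition 3.2.** *Let $p$ be free. If $p\mid m$, then $h\ge1$ and $C_p$ is central. If $p$ divides $|F|$, then $\chi_p$ is a sign character.*

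*Proof.* If $p\mid m$, the map $H\to C_p$ is unbranched, so $h\ge1$. Suppose that $C_p$ acts nontrivially on a subgroup of prime order $r$ in $F$. That subgroup has $pj$ fixed points, and its quotient surface has Euler characteristic $-pe\le0$. Thus $4922/p=re+(r-1)j$ with $r\equiv1\pmod{2p}$, which has no solution.

Now let $p$ divide $|F|$. Riemann–Hurwitz shows that $C_{53}$ cannot act in genus 24, which settles $p=107$.

Suppose that 11 divides the order of $\chi_{23}$. The group $\bar G=G/C_{23}$ acts in genus 108. In this genus an element of order 11 has $f=6$ or $17$ fixed points. No element has order 121, or prime order $r\equiv1\pmod{11}$ with $r>23$. So $\bar G=C_{11}\times E$.

If $\mu=1-f/|\bar G|$, then $|E|$ is 20 or 21. Such a group has a generating triple with product 1 whose reciprocal orders sum to more than $f/|E|$. Multiply its members by nontrivial elements of $C_{11}$ with product 1. Then $\chi_{23}$ occurs and the area is smaller. Since $\mu<1$, only two other configurations are possible.

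*First, $G\ne H$ and 11 sits at a single cone.* This orbit has size 6, so $T^+$ is cyclic, 3 sits elsewhere, and $h=0$. As $\chi_{23}$ occurs, there are two further full points. So $\sum(1-1/a_i)$, taken over the other points of $H$, is at least $4/3$. This sum equals $220/|\bar H|$, which forces $|\bar H|=132$ and corners $4,12$. Then $\chi_3=\omega$ although 3 sits at one orbit, a contradiction.

*Second, $G=H$ has three points, two carrying 11 and one of even period $k$.* Then $|E|(1-1/k)$ is 20 or 21. The orders of the triple in $E$ are one of
$$(2,40,8),\ (2,14,3),\ (6,8,8),\ (2,20,10),\ (6,12,6).$$
The first two do not exist in groups of order 40 and 42. In the third, $\chi_{23}$ is trivial at the point of period 6. In the last two, $\bar G$ is the product of a dihedral group of order 8 and a cyclic group of odd order. Then (d) gives area $11/23<214/440\le\mu$. ∎

If no prime is free, then $|G|$ and $|H|$ divide twice the least common multiple of their stabilizer orders. Since $|G|>4922$, this excludes many signatures at once. We call these *too small*.

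## 4. Four Arithmetic Lemmas

**Lemma 4.1.** *Let $4922=N(2-\sum_{i=1}^41/a_i)$, where $N>4922$ is $\operatorname{lcm}(a_i)$ or twice it. Then two of the $a_i$ equal $2$, or $(N;a_i)$ is one of*
$$(5910;2,3,3,1970),\ (5376;2,3,4,896),\ (4924;2,4,4,2462),\ (4923;3,3,3,4923).$$

*Proof.* Order the $a_i$ increasingly. If $\sum_{i\le3}1/a_i<1$, then $\prod a_i\le2\cdot3\cdot7\cdot41$, which is too small. Otherwise, apart from $(2,2,\cdot)$, the first three are $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. The number $u=N/a_4$ divides twice their least common multiple, and $4922+u=N(2-\sum_{i\le3}1/a_i)$. Testing these divisors gives the list. ∎

**Lemma 4.2.** *If $2461=skd-k-d$, with $s,k,d$ pairwise coprime and $k$ even, then $d=3$ or $(s,k,d)=(1,2,2463)$.*

*Proof.* For $s=1$ the equation is $(k-1)(d-1)=2\cdot1231$, and 1231 is prime. For $s\ge3$ we have $d\equiv3\pmod4$ and $\min(k,d)\le28$.

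If $d=7,11,\dots,27$, then $(sd-1)/2$ would divide $617,618,\dots,622$ respectively, and it does not. If $k\le28$, we factor $2461+k=d(sk-1)$. The only solution with $d>3$ is $(3,24,35)$, which is not coprime. ∎

We apply this when $4922=N(1-1/k_1-1/k_2)$, with $k_1$ even, $k_2$ odd and $N=2\operatorname{lcm}(k_1,k_2)$. The conclusion is that $k_2=3\gcd(k_1,k_2)$. In our applications the exceptional solution makes $T$ elementary abelian and $|O|=3\cdot821$. Then $G$ is toroidal, so we ignore it.

**Lemma 4.3.** *Let $a<b<c$ and $1/b+1/c\ge1/a$. The equation $2461\varepsilon+a(b+c)=Jbc$ is impossible in the following cases.*

1. *$\varepsilon=1$, the numbers $a,b,c$ are pairwise coprime, and $2a-1$ or $4a-1$ divides $J$.*
2. *$\varepsilon=2$, their odd parts are pairwise coprime, their 2-adic valuations are $0$, $1$ and at least $2$ in some order, and $2a-1$ divides $J$.*

*Proof.* We have $b<2a$, $c\le ab/(b-a)$ and $c\mid2461\varepsilon+ab$. The bound $J\ge2a-1$ gives $a\le10$ in (1) and $a\le13$ in (2).

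In (1) these conditions leave $(7,11,18)$, $(8,9,17)$, and $(5,7,c)$ with $c=8,12,13,16$. In (2) they leave
$$(2,3,4),\ (4,5,14),\ (5,6,8),\ (7,8,38),\ (7,10,12),$$
$$(7,10,16),\ (8,9,22),\ (8,13,14),\ (9,10,28),\ (11,12,14).$$
The number $J$ is an integer only for $(5,7,16)$, $(5,6,8)$ and $(11,12,14)$. Its values are 23, 104 and 31, and none has the required divisor. ∎

**Lemma 4.4.** *Let $2461=17kyt-3(y+\beta k)$, with $y,t$ odd, $\beta\in\{1,2\}$ and $\beta\mid k$. Then $y=t=1$, and $(\beta,k)$ is $(1,176)$ or $(2,224)$.*

*Proof.* We have $y+\beta k=7+17i$ and $kyt=146+3i$ for some $i\ge0$. If $yt\ge3$, then $y+\beta k\le kyt+1$, so $i\le10$. None of $146,149,\dots,176$ has such a factorization. ∎

## 5. Triangular Actions

Call the action *triangular* if $h=0$, $H$ has three points, and either $G=H$ or all three points are corners. Assume that no prime is free. Put $M=m$ if $G=H$, and $M=t$ otherwise.

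**Proposition 5.1.** *In a triangular action every $\psi_r$ is trivial. The periods may be taken to be $(b_1,b_2M,b_3M)$, where $b_1\le b_2\le b_3$ are the periods of $H/C_M$.*

*Proof.* If $G\ne H$, then $m=1$ and Lemma 2.3 applies. So let $G=H$.

Let $\varphi$ be the order of the part of $F$ with $\psi_r\ne1$. Let $E=G/(C_\varphi\rtimes C_m)$ have periods $b_i$, and let $u_i$ be the part of $m$ missing from the $i$th period. That period is $b_im/U_i$, where $U_i=u_i/\varphi_i$ and $\varphi_i$ is the part of $\varphi$ admitted there. By Lemma 2.2, any choice of pairwise coprime $u_i$ gives an action, since a character admitted nowhere occurs.

If $U_i<1$, replacing $u_i$ by 1 lowers the area. If $U_i,U_j>1$ and $b_i\le b_j$, replacing $(u_i,u_j)$ by $(u_iu_j,1)$ lowers it. So the periods are $(b_1\varphi,b_2m,b_3m)$, where $b_1$ is least and $\varphi\le m$. Put $w=|E|/b_1$ and $W=|E|/b_2+|E|/b_3$. Then
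$$4922+W\varphi=mw(b_1\varphi-1).\tag{5.1}$$

Suppose that $\varphi>1$, so that $\varphi\ge7$. If $b_1=1$, then $(\varphi-1)(|E|m-2)=4\cdot1231$, which is impossible. So $|E|\ge4$ is even, $\mu\ge1-\frac1{14}-\frac19$, and $|E|\varphi m\le6021$. Hence $\varphi$ is a prime power.

Let $\ell^k\,\|\,m$ act nontrivially on $C_\varphi$. Comparison with $u_1=m/\ell^k$ gives $\ell^k>\varphi$. Reducing (5.1) modulo $\ell^k$ leaves these cases:

| $\varphi$ | 7 | 11 | 13 | 19 | 29 |
|---|---|---|---|---|---|
| $W\equiv$ | 4 mod 9 | 23 mod 25 | 16 mod 27 | 1 mod 27 | 6 mod 49 |
| $\lvert E\rvert\le$ | 95 | 21 | 17 | 11 | 4 |

Riemann–Hurwitz for $E$ gives $2\le W\le\frac23(|E|+2)$. So $\varphi=7$ and $W=4+9i$ with $i\le6$. Now $w(7b_1-1)$ divides $550+7i$ with odd quotient, $w\ge W/2$, and $|E|$ is even and prime to 21. This forces $W=4$, $b_1=8$ and $w\in\{2,10\}$. But then $T$ has order 16 and is generated by three elements of order 8 with product 1. This contradicts Section 3. ∎

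## 6. Groups Without a Normal 2-Complement

**Proposition 6.1.** $B=T$.

*Proof.* Suppose not. A point carrying a Sylow $q$-subgroup will be called a *$q$-point*. It is never full.

We first show that 23 and 107 do not divide $|B|$. By the Hurwitz bound, only $q=23$ and $q=47$ need attention. For $q=47$ we have $\mu_H\ge\frac12-\frac18-\frac1{47}$, which is too large. For $q=23$ we have $\mu_H\ge43/132$, so $|H|$ is 6072 or 12144. The sizes of the orbits carrying 11 sum to 6 modulo 11. This requires at least three or two such points respectively, and again $\mu_H$ is too large.

If $q\ge5$, there is a second non-full point, carrying a prime factor of whichever of $(q\pm1)/2$ is odd. If $q=3$ and $T^+\le K$, there are at least two 3-points.

**Step 1: $\mu_H<1$.** Otherwise $G\ne H$, $\mu\ge1/2$ and $|H|\le4922$. There is a full corner, with reflections $X$ and $Y$.

Suppose that some $\tau_r=1$. Then there are two cones, of periods $a\ge3$ and $d\ge7$, besides the full corner $k$. Since $\mu<1$, there are no other singular points and no prime is free. Lemma 4.1, applied to $(2,a,d,2k)$, gives $|G|=5376$, whose 2-part is too large for $B$. So every $\tau_r\ne1$.

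If $T^+\le K$, then every $\tau_r=\omega$, and Lemma 3.1 applied to $X$ or $Y$ gives $\mu<1/2$. So we may take $\mathrm{sgn}(Y)=-1$ and $\mathrm{sgn}(X)=1$. Put $\xi=\omega\cdot\mathrm{sgn}$. Some $\tau_r$ equals $\xi$, since otherwise $Y$ inverts $F$.

If $q\ge5$, the bound on $|H|$ forces $q\le7$ and $O=F_r$. The image of $\langle X,Y\rangle$ is a Sylow subgroup of $PGL(2,q)$, and it lies in a unique maximal subgroup. So $X$, $Y$ and a conjugate of $X$ generate $G$, which gives $\mu<1/2$.

Thus $q=3$, and $|O_1|$ has at most two prime factors. Suppose that $T^+$ is not quaternion. Then $H$ contains an involution $W$ with $\mathrm{sgn}(W)=-1$. Either $W$ inverts $F$, or $m=1$ and $G$ is generated by lifts of $X$, $Y$ and a conjugate of $W$. Both are impossible.

Hence $T^+$ is quaternion, $|H|=48|O|$ and $|O|\le102$. There are two competing actions.

- If $m=1$, choose a conjugate $Z$ of $Y$ with $|XZ|=4$ and $B=\langle X,Y,Z\rangle$. The quadrilateral with sides $X,Y,X,Z$ lifts to $[\,;4,4,8t,8t]$.
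- If $m>1$, apply (b) to orientation-reversing lifts of a 3-cycle and a 4-cycle in $S_4$. This gives $\{4,8m\}$.

So $\mu_H<3/2$, and $\mu_H\le5/4$ if $m=t=1$. When $mt>1$, the number $|O|$ has two prime factors exceeding 3. In either case $|O|\ge77$. Hence $\mu_H<4/3$ and no prime is free.

There are two corners at which $\mathrm{sgn}$ is nontrivial, of periods at least 8 and 4. There are also a 3-point and a point carrying $F_r$. If these last two coincided they would be a cone, giving $\mu_H>4/3$. So there are exactly four points, all of them corners, and $m=1$.

If $t>1$, then $\mu_H\ge2-\frac13-\frac14-\frac1{25}-\frac1{40}>\frac43$. If $t=1$, the last two periods have product at least $3|O|$, so $\mu_H\ge2-\frac38-\frac13-\frac1{77}>\frac54$. This completes Step 1.

**Step 2: $H$ has three points.** Now $h=0$. Five points would have periods $(2,2,2,2,k)$ or $(2,2,2,3,\le5)$. The first has too few points of period above 2, and the second makes $|H|$ non-integral. With at most four points no sign character occurs, so no prime is free.

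Four points have periods $(2,2,k,l)$, by Lemma 4.1. The number of full points is odd, so $q=3$ and $T^+\not\le K$. Here $k$ is full, $l$ is a 3-point, and one of the two involutions lies in $K$.

If $G=H$, the elements of orders $k$ and $l$ generate $G$, and (a) is smaller. If $G\ne H$, the quotient is a quadrilateral. Delete a side which meets the corner lying in $K$ but not the full corner. The other three sides still generate $G$, and their triangle is smaller.

**Step 3: three points.** The action is triangular unless $G$ interchanges two 3-points, which can happen only in the last case below. We use Proposition 5.1 and put $a=|O_1|/M$.

*The case $q\ge11$.* The periods are divisible by $q$ and $(q\pm1)/2$. This bounds $|H|$ and leaves only $PSL(2,11)\times C_{13}$ and $PSL(2,13)\times C_5$. In both, Riemann–Hurwitz fails modulo $q$.

*The case $q=5,7$.* The factor $a$ sits at the $q$-point. Suppose that $M$ does too. Reduction modulo $q$ shows that this orbit has size 48.

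For $q=5$, the other two $b_i$ are $6,8$ or $8,12$. These give $497=a(20M-3)$ or $497=a(21M-2)$. For $q=7$, they are $3,8$ or $6,8$ or $6,16$ or $12,16$. These give $355=a(jM-3)$ with $j=16,20,40,44$. The only solution has $q=5$ and $M=25$, but $M$ is prime to $|B|$.

If $M$ does not sit at the $q$-point, then $(b_i)$ is $(5,6,8)$, $(5,8,12)$ or $(7,12,16)$. We get $192M=4992$, $192M=4972$ or $576M=5020$, and none has an odd solution.

*The case $q=3$, $T^+\not\le K$.* If $M$ sits at the 3-point, that orbit has size 16, by reduction modulo 3. Then $823=a(4M-1)$ or $823=a(6M-1)$. Otherwise $(b_i)=(3,4,8)$ and $32M=4940$. There is no solution with $M$ odd.

*The case $q=3$, $T^+\le K$.* Here $n$ is 2 or 4. Let $x$ generate a Sylow 3-subgroup, of order $3^k$. For a suitable noncentral $v\in K$, the elements $x,vx,v$ have orders $3^k,3^k,n$. When the three points are corners, we can choose $v$ so that one reflection inverts both $x$ and $v$. So in the triangular case minimality gives the periods $3^k,3^k,na$ for $H/C_M$, and every prime of $a$ is $1$ modulo 3.

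If $na$ is least, then $(na-1)(3^kM-2)=3\cdot821$, which is impossible. Otherwise
$$2461+3^k=na\big((3^k-1)M-1\big),\qquad 3^k<na.$$
For odd $k$ the left side is divisible by 8, so $k=2$ and $5\cdot13\cdot19=a(8M-1)$. Neither $(a,M)=(5,31)$ nor $(13,12)$ is allowed.

Finally, suppose that $G$ interchanges the 3-points. The action is then (c), with signature $[Lt;nat]$, where $L=3^km$ and $|F|=at$. Comparison with (a) gives $L\ge2at$, and we have $2461+2na=L(nat-1)$. The case $t=1$ was just excluded. If $a=1$, reduction modulo 3 gives $n=4$ and $t=206$, which is even. Otherwise $at\ge35$, and the right side is too large. ∎

## 7. Reducing the Action of the Sylow 2-Subgroup

From now on $G=O\rtimes T$.

**Lemma 7.1.** *We have $h=0$, and at most one prime is free.*

*Proof.* If $h\ge1$, then $h=1$, because $\mu_H<2$. Every character occurs, so all primes of $F$ are free. Then $C_m$ is central, so its primes are free too. The group $T^+$ acts on $S/O$ with periods $n,n$ or $2,2,n$. Hence $S/O$ has genus $|T^+|$. This genus is 2462, 108, 24 or 2, so $|T^+|=2$ and $G$ is toroidal.

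If both primes are free, then $H/C_{2461}$ acts in genus 2. The kernel of $\chi_{23}$ in this group has a quotient surface of positive genus, so it has order at most 2. Thus $|O|=2461$ and $T^+\le C_2^2$, and Lemma 2.1 applies. ∎

There are now six cases. In (II), (III), (V) and (VI), the quotient $S/G$ is a disc.

- **(I)** $T$ is cyclic.
- **(II)** $T=\langle c,x\rangle$ is abelian or modular, with $c$ a reflection and $T^+=\langle x\rangle\ne1$. It fixes no point, and the number of full cones is odd.
- **(III)** $T$ is dihedral and fixes a point, so there are at least two full corners.
- **(IV)** $T=T^+$ is not cyclic.
- **(V)** $T^+$ is not cyclic, and a reflection $c$ interchanges two types. Then $T=\langle c,x\rangle$, with $x$ of either type, $|x|\in\{2,4\}$ and $|T'|=n$. The number of cones of these types is odd, and there is a corner of the third type.
- **(VI)** $T$ needs three generators.

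To see that the list is complete, let $T^+$ be cyclic and $T$ be non-cyclic without a fixed point. Say $T$ acts on $T^+$ by $x\mapsto x^u$.

Suppose that $n\ge4$ and $u\equiv3\pmod4$. The monodromy relation makes the total number of full cones and corners with 2-part $n/2$ even, whereas Riemann–Hurwitz makes it odd. So $T$ is abelian or modular, and the number of full cones is odd. The product of the cones is then a non-square in $T$, which excludes the projective plane. The monodromy relation also supplies an even corner when $T$ is modular.

We shall *rebuild* the action as follows. Take a second action of $T$ with the same $\omega$, move each odd prime to a point admitting its character, and apply Lemma 2.2. A cone may always be sent to an ordinary interior point. A corner may be sent to an ordinary point on a side with one of its reflections. In both cases the period is replaced by its odd part.

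**Lemma 7.2.** *If $T\ne C_2^3$, then no prime is free.*

*Proof.* Let $p$ be free, with sign character $\chi$. It is nontrivial at four or more points. No other $\tau_r$ agrees with $\chi$ on $T^+$, since $\chi_r$ would then occur. Note also that if $O$ is not cyclic, then three distinct points have odd parts at least $3,3,7$.

*(I)* Here $G=H$. The bound $\mu<1$ forces $|T|=2$ and $O$ cyclic, so $G$ is toroidal.

*(II)* There are three full cones, so $\mu\ge1/2$ and $n=2$. Two of these cones have period 2, and there are no other cones. Hence $\tau_r=\omega$ for $r\ne p$. Some involution therefore inverts $F$, contrary to Lemma 3.1.

*(III)* Two cones of periods at least 3 and 7 would give $\mu>1$, so again $\tau_r=\omega$ for $r\ne p$. Thus $\mu<1/2$. If $m>1$, the signature is $[2m;2,2]$ and $F=C_p$. In either case $G$ is toroidal.

*(IV)* The signature is $(2,2,2,2,k)$. So $m=1$, $T$ is dihedral, and $G$ is toroidal.

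*(V)* The signature is $[2,2,2;k]$. So $O=C_p$, $T$ is dihedral, and $G$ is toroidal.

*(VI)* If $O$ were not cyclic, then $\mu_H>3/2$ and $214\ge168\mu_H$. So $O$ is cyclic.

Some type on which $\chi$ is nontrivial appears at least three times. Name the reflections $U,V,W$ so that this type is $VW$ and $\chi(UV)=-1$. All other primes have characters trivial on $VW$. Select one corner of each type, together with either two more corners or one cone of type $VW$. Replace every other period by its odd part.

We rebuild on the quadrilateral with sides $V,W,V,U$, or on the disc with sides $U,V$ and a cone $VW$. In both, $\chi$ occurs. The corner $UW$ becomes a second corner $UV$. This costs less than $1/4$, even if it receives any displaced primes of $t$. We save at least $1/4$ in one of three ways.

- With three corners $VW$, gather their primes at one of them and delete another.
- With a cone carrying no odd prime, replace it by a corner.
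- With any other cone, move the primes of the corner $VW$ to the cone and delete that corner.

So the action was not minimal. ∎

Define a *frame* to be the following set of singular points.

- In (I), two full points of $H$, or none if $T^+=1$.
- In (II) and (V), a cone $x$, together with a corner of 2-part $|T'|$ if $T'\ne1$.
- In (III), two full corners.
- In (IV) and (VI), one point of each type. In (VI) these are corners.

**Lemma 7.3.** *If $T\ne C_2^3$, every period outside a frame is odd.*

*Proof.* The group $T$ has an action whose only singular points are those of the frame. Rebuilding on it lowers the area unless the other periods are odd.

Every side of $S/G$ is represented in the new action modulo $T'$, with one exception. In the abelian case of (II), even corners may join $c$ to $cx^{n/2}$. But a character separating these two reflections occurs, so no prime has such a character. ∎

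## 8. Sylow 2-Subgroups with Two Generators

**Lemma 8.1.** *In cases* (IV) *and* (VI)*, the action is not triangular.*

*Proof.* Use the notation of Proposition 5.1. In (IV), construction (b) gives $\{b_1,b_1M\}$. In (VI), keep the two sides at the corner $b_1$ and turn the third reflection into a cone. Lemma 2.2 then gives $[2;b_1,b_1M]$. In either case minimality yields
$$1/b_2+1/b_3\ge1/b_1.$$
If two of the $b_i$ are equal, they are both 2 or both 4. Then $G$ has a cyclic subgroup of index 2 in (IV), and an action $[2,2;\,]$ in (VI). So the $b_i$ are distinct.

Write $(b_i)=(2a,2b,2c)$. Then
$$2461\varepsilon+a(b+c)=M(2a-1)bc,$$
where $\varepsilon=1,2,4$ for $T^+$ dihedral, semidihedral or quaternion. In the last case, halve $a,b,c$ once more. Lemma 4.3 now gives a contradiction. ∎

**Lemma 8.2.** $G\ne H$.

*Proof.* Suppose that $G=H$ has three points. Then $T$ is cyclic, and the $b_i$ are $n,n,a$. Since $G$ is not toroidal, $T$ acts with order at least 4 on a part $a'\ge5$ of $a$.

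If $a<n$, then $(a-1)(nm-2)=4\cdot1231$, which is impossible. So $a>n$ and $4922+n=a((n-1)m-1)$. Rebuilding on the action $(n,n,n/2)$ shows that $a'\le n/2$, so $n=16,32$ or $64$. But none of $4938$, $4954$, $4986$ has a prime factor below 32 that is congruent to 1 modulo 4.

Five points are too small. With four points, apply Lemmas 4.1 and 7.3. In $(2,3,3,1970)$, the character $\chi_5$ would have order 3. In $(2,2,k,l)$ with $T$ cyclic, $G$ has a cyclic subgroup of index 2.

By Lemma 4.2, only $(2,4,896,3)$ and $(2,2,k,3m)$ remain. Move 3 to a frame point admitting it, and move $m$ from the fourth point to a point of period 2. This removes the fourth point and lowers the area. ∎

**Lemma 8.3.** *Cases* (I)*,* (II) *and* (V) *are impossible.*

*Proof.* The quotient is a projective plane or a disc. It has a cone, since $G$ is not dihedral. Three cones are too small.

All corners admit the same characters, so we may merge them into one. If two corners share a factor $s$ of $t$, merging saves at least $\frac12(1-1/s)$, which pays for placing $s$ at a cone. Four configurations remain.

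*Two cones, no corner, $T$ cyclic.* Let $L=m|T|$. The periods are $tL/2U$ and $tL/2V$, where $U=u/2f(u)$ and $V=v/2f(v)$. Here $\gcd(u,v)=2$, and $f(u)$ is the part of $|F|/t$ whose characters have order dividing $u$.

Say $U\ge V$. If $V>1$, replacing $(u,v)$ by $(uv/2,2)$ lowers the area. If $V\le1$, the orientation-preserving action $(tL/2U,L,L)$ has no larger area, contrary to Lemma 8.2.

*Two cones, no corner, $T$ abelian and non-cyclic.* By Lemma 4.2, the odd cone has period $3t$.

Suppose that $3\mid m$. If $O$ is cyclic, then $G$ is toroidal. Otherwise place 3 at the even cone as well. This frees a factor of at least 7 there, and lowers the area.

Suppose instead that 3 divides $|F|$. If $t=1$, then $G$ is toroidal. If $t>1$, apply (a) to $c$ and $x$. Two of the periods are at most $6$ and $nmt$, which is better than $[nmt,3t;\,]$.

*Two cones and a corner.* For $[a,d;k]$, apply Lemma 4.1 to $(2,a,d,2k)$. If $|G|=5910$, then $G$ is dihedral. If $|G|=5376$, then $c$, or its product with an element of order 3, lifts to an element of order at most 6 in a generating pair. This gives area below $5/6<\mu$.

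So $a=2$, and Lemma 4.2 gives $d=3t$. Since $\mu>1/2$, the element $c$ does not invert $F$. Hence 3 divides $|F|$ and $m=1$. Now $(2t,6,2k/t)$ has smaller area.

*One cone and a corner.* Let $e,e',k_0$ be the orders of $x,cx,[c,x]$ in $T$. Write $f=|F|=tab$, where the cone acts by $-1$ on the part $a$ and with order above 2 on the part $b$. The signature is $[emt;k_0f]$. Comparison with (a), and with (d) when $e>1$, gives
$$e'm\ge2k_0tb,\qquad \frac{2b}{em}+\frac1{k_0a}\ge1.$$

- If $e=1$, then $m\ge f$ and $4922=m(f-1)-2b$, so $f\le71$. If $b>1$, it is a prime power. A prime of $m$ acting on it then divides $4924=4\cdot1231$, which is impossible.
- If $T$ is abelian and $e>1$, interchanging $x$ and $cx$ gives $a\ge t$. The inequalities then force $t=1$. Now $(em-2)(f-1)=4924$, so $f=3$ or $em=4$. Hence $b=1$.
- If $T$ is modular, the two inequalities are incompatible.
- In (V) they force $t=1$ and $e=2$. Now $(nf-1)(m-1)=2462$ and $b\le m$, so $b=1$.

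In every surviving case, $G$ has a cyclic subgroup of index 2. ∎

**Lemma 8.4.** *Case* (III) *is impossible.*

*Proof.* Let $\alpha,\beta$ be the nontrivial sign characters other than $\omega$. Let $a_1,a_2$ be the orders of the parts of $F$ with $\tau_r=\alpha,\beta$. These primes have $\psi_r=1$, since otherwise their characters occur. Two cones are too small, so no $\tau_r$ is trivial.

Two odd corners on one side can be merged. This saves at least $4/15$, and any shared factor of $t$ can be placed at a frame corner for less than $1/4$.

Suppose that there is a cone, of period $d$. Then $m>1$, since otherwise its primes can be divided more cheaply between two corners.

If $a_1$ or $a_2$ equals 1, then $\mu<1/2$, and Lemma 4.1 leaves $[d;2,2]$ and $[3;2,1970]$. The first is toroidal. In the second, no character is available for the prime 5.

So $a_1,a_2>1$. If neither shares a prime with $d$, the signature is $[3;2,2,5,7]$, which is too small. Thus $d\ge15$, and it pays to move the primes of any odd corner to the cone and a frame corner. So $a_1a_2\mid d$.

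If $a_1a_2>n$, make the cone full, so that $\alpha$ and $\beta$ occur. This lowers the area. Otherwise $n\ge16$, $d\ge105$ and $4922<|G|\le5304$. The signature must then be $[165;16,16]$, for which $|G|\mu=4918$.

Hence there is no cone. Since $G$ is not toroidal, the reduced periods are $n,n,a_1,a_2$, say with $1<a_1<a_2$. If $t=1$ or $a_2<n$, then $(2a_1,2a_2,nt)$ has the same area, contrary to Lemma 8.2. If $n<a_1$, then $[\,;n,n,nt,nt]$ is smaller.

In the remaining case, comparison with $\{2a_1,2a_1\}$ gives $a_1>3n/5$. The bound on $|G|$ then gives $(n,a_1)=(4,3)$, $(8,5)$ or $(8,7)$. Riemann–Hurwitz becomes
$$2\cdot2467=a_2(17t-3),\quad 6\cdot827=a_2(67t-5),\quad 2\cdot19\cdot131=a_2(97t-7),$$
and none of these has a solution with $a_2>n$ odd. ∎

## 9. Sylow 2-Subgroups with Three Generators

**Lemma 9.1.** $T\ne C_2^3$.

*Proof.* If $m>1$, there is a cone and $\mu_H\ge11/10$. So $|O|<1155$, and $F$ has at most two primes. A second cone carrying an odd prime would give $\mu>1$, so no $\tau_r$ is trivial. Some involution therefore inverts $F$, contrary to Lemma 3.1.

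So $m=1$, and by Lemma 2.1 there are at least three distinct characters. Five would give $\mu_H<1/6$ and a triangular action. Any four are either all $-1$ on one involution, or each $-1$ on at least two members of a suitable basis. Hence $\mu_H<1$.

Five points must have periods $(2,2,2,2,k)$, which allows only two characters. Four points have periods $(2,2,k,3t)$, by Lemmas 4.1 and 4.2. There are then exactly three characters, $t\ge5$, and $\mu>1/3$. In a suitable quadrilateral $X,Y,X,Z$, the two characters other than $\chi_3$ occur. Placing 3 at one or two corners gives area at most $1/3$. ∎

So $n\ge4$, and $2461=n|O|\mu_H$. Let $D=2-\mu_H>0$ be the *defect*, which a minimal action maximizes.

We name a sign character by the reflections among $X,Y,Z$ on which it equals $-1$. We write $f_U$ and $f_{UV}$ for the orders of the corresponding parts of $F$. The frame admits no one-letter character. With $\{U,V,W\}=\{X,Y,Z\}$, Lemma 2.2 gives three competing actions.

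- **(R1)** If $m=f_V=f_W=1$, the quadrilateral $U,V,U,W$ has periods $|UV|$, $|UW|$, $|UV|f_{UV}t$ and $|UW|f_{UW}t$.
- **(R2)** Construction (e) has defect $2/|x|+2/|y|$. Here $|x|$ is twice the order of the part of $F$ centralized by $x$.
- **(R3)** If $f_U=1$, take the sides $V,W$ and a cone $U$ carrying $mf_Vf_W$. The new orientation character is $VW$. We can keep one corner of period $|VW|$ by placing $f_{VW}$ at the cone and the other corner. Alternatively, we can place $f_{VW}$ at both corners.

**Lemma 9.2.** *There is no cone.*

*Proof.* Two cones give $\mu>1$. Suppose that there is one, of period $d$. A fourth corner forces $d=3$. The signature is then too small, or it is $[3;2,2,k,3]$, which fails modulo 3. So $D=s+2/d-1$, where $s$ is the sum of the reciprocals of the frame periods.

If two frame periods equal 2, Lemma 4.2 gives $d=3t$. If $m=1$, replace the cone by a corner. If $m=3$, then $Y$ inverts $F$, although $\mu>1/2$.

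Otherwise $s\le11/12$ and $d\le23$. If $m=1$, divide the cone between at most two corners. If $m>1$, some $f_U$ equals 1, and (R3) gives $D>1/d$. So $s>1-1/d$ and $d=m\le11$. The only such signature that is not too small is $[3;2,4,k]$. For it, $19|H|/12=4922+u$ with $u\mid24$, which fails modulo 19. ∎

Thus $m=1$. As in Lemma 8.4, each side has at most one odd corner. An odd corner on the side $U$ carries $f_U>1$, since otherwise its primes move more cheaply to the adjacent frame corners. Three odd corners give $D<0$, so by Lemma 8.1 there are one or two. We have $\mu_H\ge13/24$, so $|O|$ has at most three prime factors.

**Lemma 9.3.** *There are two odd corners.*

*Proof.* Suppose that there is only one, on the side $U$, and put $u=f_U$.

If $D>1$, the periods are $(2,2,k,3t)$ or $(2,4,896,3)$. Then (R1) is better if $U=X$, and (R2) with $x=U$ is better otherwise. So $D\le1$. In particular, $n\le16$ if $|O|$ has three prime factors.

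Suppose that the periods are $3$, $4$, $4kt$ and $4yt/\beta$, with $|H|=24kyt$. Then Riemann–Hurwitz is the equation of Lemma 4.4. We use this twice below.

**The case $U=X$.** By symmetry this includes $T^+=Q_8$. Put $v=f_{XY}$, $w=f_{XZ}$, $y=f_{YZ}$ and $e=|XY|$. Lemma 2.3 and $D\le1$ give $|XZ|=4$.

Suppose that the reduced odd period exceeds 3. Then the periods are $(e,4,nyt,uvwt)$, and (R1) gives
$$\frac1{ny}+\frac1{uvw}\ge\frac1{ev}+\frac1{4w}.$$
Together with Lemma 2.3, this forces $v,w>1$. So $y=t=1$, and $2461+n$ is a proper multiple of $uvw$. This is impossible, since $2465=5\cdot17\cdot29$, $2469=3\cdot823$, and 2477 is prime.

So the reduced periods are $(ev,4w,ny,3)$. If $e=2$, then (R1) is better. If $e=4$ and some reduced period equals 4, Lemma 4.4 gives $(4,4,704,3)$, and (R1) is better. Otherwise $y=t=1$ and $n\ge8$, and (R1) is better because $1/3+1/n<1/2$.

**The case $\{U,W\}=\{Y,Z\}$.** Put $e=|UX|$, $e'=|WX|$, $v=f_{UX}$, $w=f_{UW}$ and $y=f_{WX}$. By (R2), we have $y>1$. If $e=2$ and $v=1$, then lifts of the involutions $U,UX,W$ generate $G$, so $D>1$. Four possibilities remain.

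*(i) $v>1$ and $u>e$.* The periods are $(e,n,e'y,uv)$, and (R1) gives $e'y<n$. So $(n,e'y)$ is $(8,6)$, $(16,6)$, $(16,10)$, $(16,12)$ or $(16,14)$, and
$$uv=\frac{2461+ny}{y(2n-n/e-1)-n/e'}.$$
For $e=2,4$, the only integer value is the prime 71.

*(ii) $e=4$ and $u=3$.* Lemma 4.4 excludes $v=1$. So the periods are $(4v,n,e'y,3)$, and
$$2461=(5n-3)vy-3ny/4-3nv/e'.$$
For $n=16$ we need $vy=35$, which fails modulo 12. For $n=8$ we get $67\le vy\le71$. No odd number in this range has two prime factors exceeding 3.

*(iii) $e=4$, $u\ge5$ and $v=t=1$.* Lemma 2.3 and (R1) show that the periods are $(4,nw,e'y,u)$, with $1/e'y+1/u>1/4$. Then
$$4(2461+uy)=nw(7uy-4y-4u/e').$$
The triples $(e',y,u)$ are $(4,3,5)$, $(2,3,5)$, $(2,3,7)$, $(2,3,11)$, $(2,7,5)$ and $(2,9,5)$. The last factor is $88,83,121,197,207,269$ respectively, and it never divides the left side.

*(iv) $e=4$, $u\ge5$ and $t>1$.* The reduced periods are $(4,n,e'y,u)$. By (R1), $n$ is not the least of the last three. If $n=16$, then $|O|=105$ and $D>0.53$, whereas $D\le\frac14+\frac15+\frac1{18}+\frac1{48}<0.53$.

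So $n=8$. According as the least of those three periods is 6, 5 or 7, we obtain
$$u(38t-3)=2485,\qquad y(62t-5)\in\{2471,2481\},\qquad y(90t-7)\in\{2475,2489\}.$$
None has a solution with $u,y,t>1$. ∎

The next proposition completes the proof of the first assertion of Theorem 1.1.

**Proposition 9.4.** *No finite group has symmetric genus $2462$.*

*Proof.* Let the odd corners $d_U,d_V$ lie on the sides $U,V$. Then $D<1$. By Lemma 2.3, a frame corner with 2-part equal to 2 has period 2.

**$T^+$ dihedral.** Here $X$ is central in $T$, the periods are $(2,2,k,d_U,d_V)$, and $D=1/k+1/d_U+1/d_V$.

Suppose that one of the two sides is $X$, and say the other is $Y$. By Lemma 3.1, the involution $XY$ does not invert $F$. So there is a third prime, with character $XY$ or $XYZ$. It divides $d_Xd_Y$, whence $D\le\frac1n+\frac13+\frac1{15}$. Replace $Z$ by $ZX$. Then only $Y$ remains a one-letter character, and we get a quadrilateral with two periods equal to $2$ and $n$. This is better.

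So the sides are $Y,Z$. Suppose that $X$ inverts a third prime, which divides $d_Y$, say. Let $Z'\in\{Z,ZX\}$ invert that prime. The quadrilateral $Y,YX,Z',Z'$ has defect above $1/2f_Y+1/f_Z+1/n$, which exceeds $D$.

Hence all characters are among $Y$, $Z$ and $YZ$. Now (R2) gives $D\ge2/d_Y$ and $D\ge2/d_Z$. The quadrilateral $Y,Z,Y,ZX$ gives $D>2/k$. Let $a<b<c$ be the numbers $k,d_Y,d_Z$. Then $1/b+1/c\ge1/a$ and $2461+a(b+c)=(2a-1)bc$, contrary to Lemma 4.3.

In the other two cases, let $k_1,k_2$ be the frame periods on the side $W$. By (R3), $D>1/|UV|$, so
$$1/k_1+1/k_2+1/d_U+1/d_V>1.\tag{9.1}$$

**$T^+$ quaternion.** By (9.1), the periods are $(4,4,k,3,5)$. Then $59k=4952$, which is impossible.

**$T^+$ semidihedral.** By (9.1), $W\ne Z$. Let $l$ and $k$ be the periods at $XZ$ and $YZ$.

If $W=Y$, then $D>1/4$. This forces $l=4$, and the odd periods are 3 and 5 unless the signature is too small.

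If $W=X$, then (R2) with $x=Z$ gives $D>1/d_Y$. That is, $1/l+1/k+1/d_Z>1/2$. For $l>4$, this and (9.1) leave only $(2,20,8,7,3)$, which is too small. So $l=4$ and $d_Z\le7$. Then (R2) with $x=Y$ gives $D>1/d_Z$, so $d_Y\le7$.

In both cases the periods are $(2,4,k,d,d')$ with $d,d'\in\{3,5,7\}$, and
$$4(2461+dd')=k(9dd'-4d-4d').$$
But $103\nmid2476$, $149\nmid2482$ and $267\nmid2496$. ∎

## 10. Density of the Spectrum

Every odd number is a symmetric genus by [CT], and almost all integers have at least four distinct prime factors. So the following proposition proves the rest of Theorem 1.1.

**Proposition 10.1.** *If $N$ is odd and has at least four distinct prime factors, then $N+1$ is a symmetric genus.*

*Proof.* Let $C_2^3=\langle x,y,z\rangle$ act on the Sylow subgroups of $C_N$ through the four sign characters that are $-1$ on $xy$, using all four. Put $G=C_N\rtimes C_2^3$. These characters all occur for the right-angled pentagon with sides $x,y,x,y,z$. So $G$ acts with area $1/4$, in genus $N+1$.

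Consider an action of smaller area. Its orbifold group maps onto $C_2^3$. The list of signatures of area below $1/4$ leaves three possibilities: the orbifold is an annulus, or three involutions generate $G$, or the orbifold is a quadrilateral with periods $2,2,2,k$ or $2,2,3,4$.

The annulus would give $G$ an abelian subgroup of index 2, and it has none. For the other cases, note that each of our characters is the sign character of a dihedral quotient of order $2p$. If three involutions generated $G$, each character would be $-1$ on at least two of them. Then three of the characters would have trivial product, which is false.

For a quadrilateral, record a character by the sides on which it is $-1$. Two such sides meeting at a corner of period prime to $p$ have the same image in the dihedral quotient. So for periods $2,2,3,4$, only $1010$ and $0101$ are possible when $p>3$, and this is too few.

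For periods $2,2,2,k$, with $k$ between the first and last sides, the possibilities are
$$1010,\ 0101,\ 1001,\ 1011,\ 1101.$$
These five vectors sum to zero, so no four of them do. But our four characters have trivial product. Hence $\sigma(G)=N+1$. ∎
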